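# Bridged Links and the Complex of Curves

Claude

*Autonomous unpublished manuscript*

**Abstract:** We give a short three-dimensional proof of Kerler's calculus of bridged links on any compact oriented 3-manifold, connected or not, with or without boundary. The theorems of Kirby, Fenn–Rourke and Roberts on framed links in oriented manifolds are proved along the way. The proof uses no Cerf theory, no cobordism group and no presentation of the mapping class group.

The main step is that two handlebodies with the same boundary are joined by a surgery which is canonical up to the moves. In genus one this comes down to one handle slide and one blow-down. In higher genus it follows by induction from the simple connectivity of the complex of curves, for which we include a proof.

## Contents

**0) Introduction and Survey of Results**

**1) The Surgery Groupoid**

**2) Canonical Surgeries between Handlebodies**

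**3) Heegaard Splittings and the Link Calculus**

**4) Equivalences of Bridged Links**

## 0) Introduction and Survey of Results

To construct an invariant of 3-manifolds from surgery diagrams, one needs a complete list of the moves between diagrams of the same manifold. For framed links in $S^3$ such a list was found by Kirby [Ki]. It was extended to closed manifolds by Fenn and Rourke [FR], and to manifolds with boundary by Kerler [Ke], [Ke2] and Roberts [Rb]. The calculus of [Ke] admits one-handles in the diagrams. Its moves are local, and it applies to disconnected manifolds as well.

Let $M_0$ be a compact oriented 3-manifold. A *bridge* is a pair of disjoint balls in the interior of $M_0$, with an orientation reversing identification of their boundary spheres. Given finitely many disjoint bridges, we remove the open balls and glue the spheres. A *bridged link* $L$ consists of the bridges and of a framed link in the glued manifold, transverse to the spheres. In $M_0$ the link appears as a set of ribbons, which may end on the spheres. Surgery on it gives a manifold $(M_0)_L$ with boundary $\partial M_0$.

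We prove the following two statements, which are Theorems 1 and 2 of [Ke]. Apart from the gluing maps of bridges, all homeomorphisms preserve orientation.

**Theorem 1.** *Let $M_0$ and $M$ be nonempty compact oriented 3-manifolds, with $M$ connected. Every homeomorphism $\partial M_0\to\partial M$ extends to a homeomorphism $(M_0)_L\to M$ for some bridged link $L$.*

**Theorem 2.** *Two bridged links in $M_0$ that present the same manifold are related by the following moves and their inverses.*

1. ***Isotopy** in $M_0$, the ribbons remaining attached to the spheres.*
2. ***The $\mathcal O_1$-move:** add a $\pm1$-framed unknot in a ball missing the diagram.*
3. ***Isolated cancellation:** delete a bridge and a ribbon that crosses it exactly once, provided this ribbon crosses no other bridge and no other ribbon crosses this bridge.*
4. ***Modification:** let a component $U$ bound a disc that induces its framing, misses the balls, and is transverse to the other ribbons. Delete $U$ and cut these ribbons at the disc. Attach the cut ends to the outer faces of two flat balls, one on each side of the disc, glued by reflection.*
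5. ***Slides and isotopies over components:** if the balls of a bridge lie in different components of $M_0$, push through it a piece of ribbon, or a ball of another bridge with its ribbons.*

Here "the same manifold" means that there is a homeomorphism which fixes the boundary and is compatible with the maps $\pi_0(M_0)\to\pi_0((M_0)_L)$. The second condition is automatic if the surgered manifold is connected, or if each component of $M_0$ has boundary. It only excludes relabellings, such as exchanging the two components of $S^3\amalg S^3$.

Both theorems follow quickly from a statement on ordinary links, due to [Ki], [FR] and [Rb], and most of the paper is a new proof of that statement. We write $\mathcal O_2$ for the handle slide. The *$\eta$-move* adds or deletes an arbitrary framed knot together with a small 0-framed meridian.

**Theorem 3.** *Let $M$ be a compact connected oriented 3-manifold. Every such manifold with the same boundary is, relative to the boundary, the result of surgery on a framed link in $M$. The link is unique up to isotopy and the moves $\mathcal O_1$, $\mathcal O_2$, $\eta$.*

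The earlier proofs are of two kinds. Those of [Ki], [FR], [Ke] and [Rb] use $\Omega_4\cong\mathbf Z$, trade handles in a five-dimensional cobordism, and then eliminate critical points from a path of functions by Cerf theory. Those of Lu [Lu] and Matveev–Polyak [MP], for $S^3$, translate the relations of a presentation of the mapping class group into moves. There the difficulty lies in the presentation, whose elementary derivation [Wj] takes some sixty pages. The recent proof sketched in [KSV] uses a presentation and the Giroux correspondence.

Our proof has three steps. In Chapter 1 we regard surgeries modulo moves as the arrows of a groupoid, so that we have to show that there is exactly one arrow between two objects. In Chapter 2 we construct a canonical arrow between any two handlebodies with the same boundary. In Chapter 3 we show, by means of a Heegaard splitting, that every arrow is canonical. Beyond basic PL topology of surfaces and handlebodies, the only theorem we quote is that Dehn twists *generate* the mapping class group.

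Several ingredients are borrowed. Heegaard splittings were brought to this problem in [Lu] and [MP], and a category generated by surgeries appears in [Ju]. Paths of handlebodies go back to [HT]. They are used to compute $\Omega_4$ by Gay [Ga] and by Islambouli–Klug [IK], and in [IK] the genus one triangle of Section 2.2.1) appears as $\mathbf{CP}^2$. Induction over the complex of curves is a known way of finding presentations, see [Be]. Lemma 3 is due to Harer [Hr], and our proof is an abridgement of Hatcher's [Ha]. Lemma 4 is standard, see [Mc]. Lemma 6 is a case of the Reidemeister–Singer theorem, proved by bisections as in [Si]. Lemma 7 uses Lickorish's twist [Li], and the idea of Lemma 9 is from [Ke]. What we believe to be new is the inductive argument of Proposition 5, and its use in place of any list of relations.

We do not revisit the tangle presentations and invariants which [Ke] derives from the calculus. The signature preserving form of the calculus needed there is Corollary 1.

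## 1) The Surgery Groupoid

In order to compose surgeries, we record with each link an identification of the surgered manifold.

### 1.1) Conventions and Moves

We work in the PL category, with compact oriented manifolds. Homeomorphisms and isotopies of 3-manifolds fix the boundary unless we say otherwise. We use the following standard facts about a handlebody. Cutting it along a disc gives handlebodies. Disjoint curves that bound discs bound disjoint discs, and two discs with the same boundary are isotopic. A self-homeomorphism fixing the boundary is isotopic to the identity.

Framed links are *equivalent* if they are related by isotopies and the moves $\mathcal O_1,\mathcal O_2,\eta$. Each of these moves replaces a sublink $A$ by a link $A'$ inside a handlebody $V$ that misses the other components. For $\mathcal O_1$ this is a ball, and for $\eta$ a solid torus. For $\mathcal O_2$ it is a neighborhood of the two knots and the band. In each case $V_A$ and $V_{A'}$ are handlebodies, homeomorphic relative to $\partial V$.

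### 1.2) Arrows and their Composition

Fix a closed surface $S$, possibly empty or disconnected.

**Definition 1.** *The objects of $\mathcal K(S)$ are the connected 3-manifolds with boundary $S$. An* arrow *$M\to N$ is a pair $(L,f)$ of a framed link $L\subset M$ and a homeomorphism $f:M_L\to N$, up to the following changes:*

- *an isotopy of $f$;*
- *an ambient isotopy of $L$, with $f$ carried along;*
- *a move in a handlebody $V$ as above, with $f$ unchanged outside $V$.*

A homeomorphism is an arrow with empty link. To compose $(L,f):M\to N$ with $(L',f'):N\to N'$, identify $N$ with $M_L$ by $f$ and isotope $L'$ off the union $T$ of the solid tori glued in along $L$. Then $L'$ lies in $M$, and the composite is $(L\cup L',f')$. We write composites from right to left.

**Lemma 1.** *This composition makes $\mathcal K(S)$ a groupoid.*

*Proof:* We first check independence of the choices. Two ambient isotopies that move a tubular neighborhood of $L'$ in the same way give isotopic homeomorphisms after surgery, so only the motion of $L'$ matters. By general position, a motion between two positions off $T$ can be deformed into motions missing $T$ and passages of a short arc across a meridian disc of $T$. The former are isotopies in $M$. Each of the latter is a slide over a component of $L$, and it changes the homeomorphism only in the handlebody of that slide. This deals with isotopies of $L'$, and hence with isotopies of $f$. An isotopy of $L$ carries $L'$ along, and an isotopy of $f'$ is one of the composite.

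If $L'$ is changed by a move in a handlebody, we isotope this handlebody off $T$, which is possible since it is a neighborhood of a graph. If $L$ is changed by a move in $V$, we isotope $L'$ off both $T$ and the handlebody $V_A$. In either case the composite changes by the same move. For associativity, choose the third link off the solid tori of the first two.

Every arrow is a composite of surgeries on knots and a homeomorphism. For a framed knot $K\subset M$, let $K^*\subset M_K$ be the core of the new solid torus, framed by the old meridian. Surgery on $K^*$ restores $M$. Pushed out of its solid torus, $K^*$ is a 0-framed meridian of $K$. So the composite $M\to M_K\to M$ is the identity by an $\eta$-move. The roles of $K$ and $K^*$ are symmetric, so the two arrows are mutually inverse. $\Box$

If $Y\subset M$ is a connected 3-dimensional submanifold, an arrow $Y\to Y'$ extends by the identity to an arrow from $M$ to $(M-Y)\cup Y'$. Extension respects composition, and arrows in submanifolds with disjoint interiors commute.

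**Lemma 2.** *Two arrows from one handlebody to another are equal if their links are equivalent.*

*Proof:* We can represent both with the same link. The two homeomorphisms then differ by a self-homeomorphism of a handlebody fixing the boundary, so they are isotopic. $\Box$

## 2) Canonical Surgeries between Handlebodies

In this chapter $\Sigma$ is a closed connected surface of genus $g$. A *filling* is a handlebody with boundary $\Sigma$. Fillings that are homeomorphic relative to $\Sigma$ are joined by a unique arrow with empty link, and we identify them by this arrow. A curve on $\Sigma$ *bounds* in a filling if it bounds a disc there.

### 2.1) The Complex of Curves

Let $g\ge2$. The vertices of the complex $\mathcal C$ are the isotopy classes of essential simple closed curves on $\Sigma$, separating or not. Vertices span a simplex if they have disjoint representatives. It is enough that this holds for each pair of them.

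**Lemma 3.** *The complex $\mathcal C$ is connected and simply connected.*

*Proof:* Fix a disc $D\subset\Sigma$. By an *arc* we mean a properly embedded arc in $\Sigma-\operatorname{int}D$ which closes up in $D$ to an essential curve. Let $\mathcal A$ be the complex whose vertices are the arcs themselves, not their isotopy classes, and whose simplices are the sets of at most three disjoint arcs.

Suppose an arc $x$ meets an oriented arc $z$ transversally, and let $p$ be the first point of $z$ on $x$. Cut $x$ at $p$ and lead both halves back to $D$ alongside $z$. The product of the two resulting loops is $x$, so one of them is essential. Pushed off $x$, it is an arc $x'$ which is disjoint from $x$ and meets $z$ less often. Repeating this, we get a path from $x$ to $z$ in $\mathcal A$, all of whose arcs lie in a small neighborhood of $x\cup z$. In particular $\mathcal A$ is connected.

Given a loop $x_1,\dots,x_n$ in $\mathcal A$, choose $z$ transverse to all its arcs. Let $p$ be the first point of $z$ on any of them, say on $x_i$. Then $x_i'$ misses $x_{i-1}$, $x_i$ and $x_{i+1}$. Replacing $x_i$ by $x_i'$ is therefore a homotopy across two triangles, and it lowers $\sum_j|x_j\cap z|$. In the end the loop lies in the star of $z$. So $\mathcal A$ is simply connected.

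For a simplex $\sigma$ of $\mathcal A$, let $N_\sigma$ be a regular neighborhood of $D\cup\sigma$. It lies in no disc. If all its boundary curves were inessential, its complement would thus consist of discs, and $H_1(\Sigma)$ would have at most three generators. This is impossible for $g\geq 2$. So we can choose an essential boundary curve $\beta(\sigma)$. Nested simplices have nested neighborhoods, so $\beta$ is a simplicial map from the barycentric subdivision of $\mathcal A$ to $\mathcal C$. If an essential curve $a$ misses $D\cup\sigma$, then $\beta(\sigma)$ lies in the closed star of $a$.

Every essential curve off $D$ misses some arc, so $\mathcal C$ is connected. Now represent a loop in $\mathcal C$ by curves $a_1,\dots,a_n$ off $D$, consecutive ones being disjoint. Choose mutually transverse arcs $x_i$ missing $a_i\cup a_{i+1}$. To do so, run from $D$ to one of the two curves, go once around beside it, and return. By the second paragraph, $x_{i-1}$ is joined to $x_i$ by a path of arcs missing $a_i$. The image of this path under $\beta$ lies in the star of $a_i$, and $a_i,\beta(x_i),a_{i+1}$ span a simplex. Hence our loop is freely homotopic to the image of a loop in $\mathcal A$, and is contractible. $\Box$

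**Lemma 4.** *The essential curves that bound in a given filling span a connected subcomplex of $\mathcal C$.*

*Proof:* Let $D,E$ be transverse discs with essential boundaries. We may assume that they meet only in arcs. Surger $D$ along the half disc cut from $E$ by an outermost arc. This gives two discs that miss $D$ and meet $E$ in fewer arcs. As $\partial D$ is a band sum of their boundaries, one of these is essential. Continue with that disc until it misses $E$. $\Box$

### 2.2) Chains of Fillings

A knot in a handlebody $H$ is a *core* if it is the core circle of a solid torus from which $H$ is obtained by attaching 1-handles. When handlebodies are joined by 1-handles to a larger handlebody, their cores remain cores. Surgery on a core, with any framing, gives another filling. We call such an arrow *elementary*. Its inverse is elementary too. A *chain* is a composite of elementary arrows.

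**Proposition 5.** *Any two fillings $H,H'$ of $\Sigma$ are joined by a chain, and all chains from $H$ to $H'$ are the same arrow $c(H,H')$.*

The proof is by induction on $g$. For $g=0$ there is one filling and no core.

*2.2.1) Genus One*

The fillings $V_s$ correspond to the slopes $s$ on $\Sigma$, where $s$ bounds in $V_s$. The framings of the core of $V_s$ are the slopes $t$ that meet $s$ once, and surgery with framing $t$ gives $V_t$. So the elementary arrows are the oriented edges of the Farey graph, and reversing an edge inverts the arrow.

With its triangles filled in, this graph is connected and simply connected. Indeed, a slope $p/q$ with $q\ge2$ has exactly two neighbors of denominator at most $q$. They are adjacent and have smaller denominators. Thus every vertex and every loop can be pushed into the slopes with $q\le1$, which span a cone with apex $1/0$.

It remains to see that a triangle $s,t,u$ commutes. Here $u=s\pm t$. The composite $V_s\to V_t\to V_u$ is given by the core $K$ of $V_s$, with framing $t$, and a meridian of $K$ with framing $\pm1$. One slide of $K$ over the meridian unlinks the two and changes only the framing of $K$. We delete the meridian by $\mathcal O_1$. What is left is a framed core whose surgery gives $V_u$. By Lemma 2 the composite is the elementary arrow $V_s\to V_u$.

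*2.2.2) Higher Genus*

Let $g\ge2$, and let $a$ be a vertex of $\mathcal C$. Let $X_a$ be a collar of $\Sigma$ with a 2-handle attached on the inner side along $a$. Its inner boundary has one or two components, each of genus less than $g$. The fillings in which $a$ bounds are those of the form $X_a\cup G$, where $G$ fills the inner boundary with handlebodies. The filling determines $G$, since the disc of $a$ is unique up to isotopy.

Hence, if $a$ bounds in both $H$ and $H'$, the induction hypothesis gives a chain
$$c_a(H,H'):H\to H',$$
which is the common value of all chains performed in $G$. These arrows have the following properties.

**(a)** *$c_a(H',H'')\,c_a(H,H')=c_a(H,H'')$.* This is the induction hypothesis.

**(b)** *If $a$ and $b$ are disjoint, and both bound in $H$ and in $H'$, then $c_a(H,H')=c_b(H,H')$.* Attach both 2-handles to the collar. By induction the two fillings of the inner boundary are joined by a chain. This one chain computes both $c_a$ and $c_b$.

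**(c)** *Every elementary arrow is some $c_a(H,H')$.* Take for $a$ the belt curve of one of the $g-1$ handles attached to the solid torus.

**(d)** *The curves of any simplex bound in a common filling.* Attach 2-handles along them and fill in the rest arbitrarily.

Now let $H,H'$ be any fillings. By Lemma 3 there is an edge path $a_0,\dots,a_n$ in $\mathcal C$ such that $a_0$ bounds in $H$ and $a_n$ bounds in $H'$. Put $H_0=H$ and $H_{n+1}=H'$. For $1\le i\le n$, use (d) to choose $H_i$ in which $a_{i-1}$ and $a_i$ bound. We define the chain
$$c(H,H')=c_{a_n}(H_n,H_{n+1})\cdots c_{a_1}(H_1,H_2)\,c_{a_0}(H_0,H_1).$$

This arrow is independent of all choices. Replacing an intermediate $H_i$ by $H_i'$ inserts the factor $c_{a_i}(H_i',H_i)\,c_{a_{i-1}}(H_i,H_i')$, which is the identity by (a) and (b). If $a_{i-1},a_i,a_{i+1}$ lie in a simplex, we may take $H_i=H_{i+1}$ by (d), and then $a_i$ drops out. A repeated vertex drops out by (a). Since $\mathcal C$ is simply connected, the arrow thus depends at most on $a_0$ and $a_n$. By Lemma 4, any other choice of $a_0$ is reached by a path of curves that bound in $H$. Along that path all fillings can be taken to be $H$, so it contributes the identity. The same holds for $a_n$.

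Concatenating paths, we get $c(H',H'')\,c(H,H')=c(H,H'')$. By (c), every elementary arrow $H\to H'$ equals $c(H,H')$. Hence so does every chain. This proves Proposition 5. $\Box$

## 3) Heegaard Splittings and the Link Calculus

We now pass from handlebodies to all objects of $\mathcal K(S)$. We divide the boundary between the two sides of a Heegaard splitting, so that both sides are handlebodies.

### 3.1) Splittings from Cell Decompositions

Let $S_-$ consist of one disc in each component of $S$, and let $S_+$ be the closure of the rest. A *splitting* of $M$ is a decomposition into handlebodies $H_+$ and $H_-$, which meet in a connected surface $F$ and have boundaries $F\cup S_\pm$. A *stabilization* transfers to $H_+$ a neighborhood of an arc in $H_-$ that is parallel into $F$. As $F$ is connected, the result is unique up to isotopy, and it can be produced near any interior point of $F$. Two splittings are *stably isotopic* if they become isotopic after stabilizations. This is an equivalence relation.

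By a *cell decomposition* of $M$ we mean a finite regular cell complex whose closed cells are PL balls. Suppose its 1-skeleton $\Gamma$ misses $S_-$. A thickening $H_+$ of $S_+\cup\Gamma$ is a handlebody, because $S_+$ has no closed component. Its complement $H_-$ has a ball for each 3-cell and a 1-handle for each interior 2-cell. So we obtain a splitting.

**Lemma 6.** *Given two cell decompositions of $M$, we can choose $S_-$ so that their splittings are stably isotopic.*

*Proof:* We connect the two decompositions through finitely many others, and choose $S_-$ off all their 1-skeleta. The splitting is unchanged, up to isotopy, if we subdivide an edge, add an edge in $S_+$, or add an edge with a free end. It is stabilized if we add an interior edge $e$ for which there is a disc $\Delta$ such that $\partial\Delta=e\cup e'$ and $\Delta\cap(\Gamma\cup S)=e'$ is an arc in $\Gamma$.

Barycentric subdivision consists of such steps. Cone the cells in order of increasing dimension, and add the edges of each cone following a spanning tree in the boundary of the cell. In an interior cell of dimension two or three, the first edge has a free end, and each later edge completes a triangle. So we may assume that both decompositions are triangulations.

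Two PL triangulations have linear subdivisions that coincide in $M$. It thus suffices to compare a simplicial complex $K\subset\mathbf R^n$ with a linear subdivision $K'$. Choose finitely many hyperplanes such that every simplex of $K$ and of $K'$ is an intersection of closed half spaces bounded by them. Cutting $K$ or $K'$ by these hyperplanes, one after another, leads to the same complex of convex cells. Each cut changes the 1-skeleton only by subdividing edges and by adding chords of 2-cells. These are again steps of the above kinds. $\Box$

### 3.2) Homeomorphisms of Splittings

Fix $F$. A pair $P=(H_+,H_-)$ of fillings of the surfaces $F\cup S_\pm$ gives an object $|P|=H_+\cup_FH_-$ of $\mathcal K(S)$. Applying Proposition 5 on both sides, we obtain arrows
$$c(P,Q):|P|\to|Q|\qquad\text{with}\qquad c(Q,R)\,c(P,Q)=c(P,R).$$

We now use the theorem of Dehn and Lickorish, in the following form [FM, Corollary 4.16]. *If $F$ is a compact connected oriented surface of genus at least two, then every homeomorphism of $F$ fixing $\partial F$ is isotopic, relative to $\partial F$, to a product of Dehn twists along nonseparating curves and their inverses.*

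**Lemma 7.** *Let $F$ have genus at least two. Every homeomorphism $f:|P|\to|Q|$ that respects the two sides is equal, as an arrow, to $c(P,Q)$.*

*Proof:* Let $\phi=f|_F$, and let $f':|P'|\to|Q'|$ be another such homeomorphism with restriction $\phi$. Then $Q$ and $Q'$ are just $P$ and $P'$ with their boundary identifications changed by $\phi$. This change takes chains to chains, so
$$f'\,c(P,P')=c(Q,Q')\,f .$$
Thus the assertion holds for $f$ if and only if it holds for $f'$. It is a property of $\phi$ alone. The maps $\phi$ with this property form a group. This group contains the maps isotopic to the identity, since an isotopy of $F$ extends to $|P|$. It remains to find one suitable $f$ for the twist along a nonseparating curve $a$.

Choose a curve $b\subset F$ that crosses $a$ once. Choose $Q=(H_+,H_-)$ so that $a$ bounds in $H_+$ and $b$ bounds in $H_-$. Push $a$ into $H_-$, obtaining a knot $K$. A neighborhood of $a$ and the disc of $b$ is a solid torus cut off from $H_-$ by a disc, so $K$ is a core.

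The knot $K$ bounds a disc $\Delta\subset|Q|$ with $\Delta\cap F=a$. Give $K$ the framing $\pm1$ relative to $\Delta$, and let $P=(H_+,(H_-)_K)$. Surgery on $K$ is then $c(Q,P)$. For the appropriate sign, the full twist along $\Delta$ extends over the new solid torus to a homeomorphism $f:|P|\to|Q|$. It respects the sides, restricts to the twist along $a$, and is the identity outside a ball around $\Delta$. So $f\,c(Q,P)=(K,f)$ is the identity, by an $\mathcal O_1$-move in this ball. Hence $f=c(P,Q)$. $\Box$

### 3.3) Completeness of Moves for Links

**Proposition 8.** *There is exactly one arrow between any two objects of $\mathcal K(S)$.*

*Proof:* Choose splittings of the two objects with the same $S_\pm$, and stabilize them to the same genus. We can identify the two splitting surfaces relative to their boundary. The objects then have the form $|P|$ and $|Q|$, and $c(P,Q)$ joins them.

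By Lemma 1, uniqueness follows if every arrow $(L,f):M\to M$ is the identity. Triangulate the exterior of $L$ so that, on the torus around each component, the 1-skeleton $\Gamma$ contains two disjoint meridians and two disjoint framing curves. Add two discs and two 3-cells in each solid torus. This gives cell decompositions of $M$ and of $M_L$ with the *same* 1-skeleton $\Gamma$. By means of $f$ we have two cell decompositions of $M$, and we choose $S_-$ for them as in Lemma 6.

The resulting splittings of $M$ and $M_L$ are
$$P=(H_+,H_-)\qquad\text{and}\qquad Q=(H_+,(H_-)_L).$$
Here $H_-$ consists of solid tori around the components of $L$ and of a ball for each tetrahedron, joined by 1-handles. Surgery on $L$, one component at a time, is therefore a chain, and so it equals $c(P,Q)$.

All this remains true if we stabilize the common surface $F$ away from $L$. After enough stabilizations, $F$ has genus at least two, and by Lemma 6 we can isotope $f:|Q|\to|P|$ so that it respects the sides. Lemma 7 now gives
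$$(L,f)=f\,c(P,Q)=c(Q,P)\,c(P,Q)=\mathrm{id}.\qquad\Box$$

Equal arrows have equivalent links, so Theorem 3 follows.

*Remark:* To obtain Kirby's original statement, recall from [Ki] that $\eta$ is redundant in a simply connected manifold. Slides over the meridian change the crossings of the knot, and change its framing by two. So the pair becomes a split Hopf link with framings $(0,0)$ or $(0,1)$. The first turns into the second if we slide the knot over a new $+1$-framed unknot, which we then unlink and delete. One slide turns the second into an unlink with framings $+1,-1$.

## 4) Equivalences of Bridged Links

It remains to translate Theorem 3 into the moves of Theorem 2. We treat a connected manifold first.

### 4.1) Connected Manifolds

**Lemma 9.** *In a connected manifold, moves 1 and 4 turn every bridged link into an ordinary link. On ordinary links, the moves $\eta$ and $\mathcal O_2$ follow from moves 1, 3 and 4.*

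*Proof:* Drag one ball of a bridge next to the other, so that they are glued by reflection and all ribbons end on the outer faces. An inverse modification then removes the bridge. This proves the first assertion.

For $\eta$, apply a modification at the meridian. The new bridge is crossed once by the knot and by nothing else, so an isolated cancellation removes both.

For $\mathcal O_2$, suppose $A$ is slid over $K$. Let $D^2\times S^1$ be a tubular neighborhood of $K=\{0\}\times S^1$ with the product framing. After an isotopy along the band, $A$ meets it in an arc $\{q\}\times\alpha$, where $q\in\partial D^2$ and $\alpha$ is a half circle. The slide replaces $\alpha$ by the complementary half circle $\alpha'$.

We form a bridged link $B$ that is symmetric in $\alpha$ and $\alpha'$. Thicken the two discs $D^2\times\partial\alpha$ to balls, and glue them by the reflection of $S^1$ that exchanges them. Delete the arc $\{q\}\times\alpha$, so that $A$ ends on the rims of the balls. Outside the balls, $K$ leaves two arcs $k$ and $k'$, lying over $\alpha$ and $\alpha'$. Each closes up across the bridge to a separate ribbon.

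Push the balls together along $k$, and move all ribbon ends to the outer faces, those of $k$ passing over the rims opposite $q$. Then undo the modification. The ribbon $k'$ becomes $K$, the knot $A$ closes up along $\alpha$, and $k$ becomes a 0-framed meridian of the new unknot. An $\eta$-move deletes this unknot and $k$, and leaves the link before the slide. In the same way, pushing the balls together along $k'$ leads from $B$ to the link after the slide. $\Box$

Together with Theorem 3, this proves Theorem 2 for connected $M_0$.

### 4.2) Several Components

Let $M^1,\dots,M^r$ be the components of $M_0$. Fix, for each $j\ge2$, a *standard bridge* from $M^1$ to $M^j$. Gluing along these gives the connected manifold $N=M^1\#\cdots\#M^r$, with $r-1$ distinguished spheres. A bridged link in $N$ whose balls miss these spheres, and whose ribbons are transverse to them, is the same thing as a bridged link in $M_0$ containing the standard bridges.

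*Proof of Theorem 1:* Apply the first part of Theorem 3 to $N$. $\Box$

*Proof of Theorem 2:* The components of the surgered manifold can be treated separately, so we assume that it is connected. The bridges of either diagram then connect all the $M^j$.

If some component has no bridge to $M^1$, then some such component $M^j$ has a bridge to a component $M^i$ that does have one. By move 5, push the ball in $M^i$ of the first bridge through the second. Now $M^j$ has a bridge to $M^1$, no bridge to $M^1$ is lost, and all components are still connected. After repeating this, we select for each $j\geq 2$ a bridge from $M^1$ to $M^j$ and isotope it onto the standard one.

Both diagrams are now bridged links in $N$ presenting the same manifold. By Section 4.1) they are related by moves 1–4 in $N$. Each of the moves 2–4 takes place in a ball. We isotope this ball off the distinguished spheres, and the move becomes one in $M_0$. For an isotopy in $N$, shrink the balls of the diagram and use general position. The isotopy then breaks up into isotopies in $M_0$ and passages of a ball or a piece of ribbon through a distinguished sphere. These passages are instances of move 5. $\Box$

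### 4.3) The Signature

Let $W_L$ be obtained from $M_0\times[0,1]$ by attaching a 1-handle for each bridge of $L$ and a 2-handle for each link component. Moves 1, 3 and 5 do not change $W_L$, and move 4 changes it by a surgery along an interior circle. So these moves preserve its signature $\sigma(L)$. The converse is the form of the calculus used for the extended cobordism category of [Ke].

**Corollary 1.** *If $L_1$ and $L_2$ present the same connected manifold and $\sigma(L_1)=\sigma(L_2)$, then the $\mathcal O_1$-move can be omitted in Theorems 2 and 3.*

*Proof:* A split unlink with framings $+1,-1$ can be created or deleted by one slide and one $\eta$-move, hence also by moves 1, 3 and 4. Follow a sequence of moves from $L_1$ to $L_2$. Whenever $\mathcal O_1$ would create an unknot, create such a pair instead. Whenever it would delete one, keep it. Store the surplus unknots in a small ball away from the later moves. We arrive at $L_2$ together with a split unlink whose framings are $\pm1$. As the signatures agree, both signs occur equally often, and we delete the unknots in pairs. $\Box$
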